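\documentclass[10pt,a4paper]{article}
\usepackage{amsmath,amssymb}
\usepackage[margin=2.6cm]{geometry}

\newcommand{\pf}{\noindent{\it Proof.~}}
\newcommand{\head}[1]{\medskip\noindent{\bf #1}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\TT}{\mathbb{T}}
\newcommand{\vr}{\varrho}
\newcommand{\vrb}{\bar\varrho}
\newcommand{\ep}{\varepsilon}
\newcommand{\pt}{\partial_t}
\newcommand{\Div}{\operatorname{div}}
\newcommand{\vu}{{\bf u}}
\newcommand{\vv}{{\bf v}}
\newcommand{\vw}{{\bf w}}
\newcommand{\vm}{{\bf m}}
\newcommand{\vV}{{\bf V}}
\newcommand{\vF}{{\bf F}}
\newcommand{\vG}{{\bf G}}
\newcommand{\vI}{{\bf I}}
\newcommand{\D}{{\bf D}}
\newcommand{\A}{{\bf A}}
\newcommand{\vpsi}{\boldsymbol{\psi}}
\newcommand{\cE}{{\cal E}}
\newcommand{\cB}{{\cal B}}
\newcommand{\cU}{{\cal U}}
\newcommand{\cA}{{\cal A}}
\newcommand{\loc}{{\rm loc}}

\newtheorem{Theorem}{Theorem}
\newtheorem{Lemma}[Theorem]{Lemma}
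\newtheorem{Definition}[Theorem]{Definition}
\newtheorem{Remark}[Theorem]{Remark}

\title{Diffusive mixtures: the low Mach number limit of global weak solutions with large density variations}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\noindent{\bf Abstract:} We study a compressible mixture of two ideal gases with different molar masses in $\R^3$. We prove that global weak solutions exist and that, as the Mach number tends to zero, a subsequence converges on every time interval to a weak solution of the Kazhikhov--Smagulov system. The data are arbitrarily large and ill prepared, the density varies by amounts of order one, and no regular solution of the limit system is needed. The diffusivity and the kinematic viscosity are constant, with Schmidt number greater than $1/2$. The same result holds for a gas with diffusing potential temperature. The proof rests on a two-velocity entropy which, unlike the physical energy, is bounded uniformly in the Mach number.

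\section{Introduction}

A viscous gas whose pressure depends on a diffusing quantity can be modelled, in dimensionless form, by the system
\begin{equation}\label{sys}
\begin{array}{ll}
\pt\vr+\Div(\vr\vu)=0 & \mbox{in } (0,\infty)\times\R^3,\\[1mm]
\pt(\vr\vu)+\Div(\vr\vu\otimes\vu)-2\nu\Div(\vr\D(\vu))+\ep^{-2}\nabla n^\gamma={\bf 0} & \mbox{in } (0,\infty)\times\R^3,\\[1mm]
\pt n+\Div(n\vu)=\kappa\Div\big(\Lambda(\Theta)\nabla n-\Theta\nabla\vr\big),\qquad \Theta=n/\vr, & \mbox{in } (0,\infty)\times\R^3.
\end{array}
\end{equation}
Here $\vr$ is the mass density, $\vu$ is the velocity and $\ep\in(0,1]$ is the Mach number. The constants $\nu$ and $\kappa$ are the kinematic viscosity and the diffusivity. For an isothermal mixture of two ideal gases, $n$ is the total molar density, $\gamma=1$, and the last equation is the Maxwell--Stefan law, pressure diffusion included. For a single gas and $\Lambda\equiv1$, the ratio $\Theta$ is the potential temperature.

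We write $(\nabla\vu)_{ij}=\partial_ju_i$ and $(\Div{\bf M})_i=\sum_j\partial_jM_{ij}$. The symmetric and skew parts of a matrix are ${\bf M}^s$ and ${\bf M}^a$, and $\D(\vu)=(\nabla\vu)^s$, $\A(\vu)=(\nabla\vu)^a$.

As $\ep\to0$ one expects $n\to1$, while $\vr$ need not become constant. The formal limit is
\begin{equation}\label{KS}
\begin{array}{l}
\pt\vr+\Div(\vr\vu)=0,\\[1mm]
\pt(\vr\vu)+\Div(\vr\vu\otimes\vu)-2\nu\Div(\vr\D(\vu))+\nabla\pi={\bf 0},\\[1mm]
\Div\vu=-\kappa\Delta\log\vr .
\end{array}
\end{equation}
This is the model of Kazhikhov and Smagulov \cite{KS}, with viscosity $\nu\vr$ and with no term discarded. It is also an instance of the zero Mach number system of combustion theory, see \cite[Section 8.8]{Lions}. Global weak solutions for large data were obtained for $\kappa=2\nu$ by Bresch, Essoufi and Sy \cite{BES} (see also Liao \cite{Liao}), and for $0<\kappa<2\nu$ by Bresch, Giovangigli and Zatorska \cite{BGZ}. These solutions are constructed directly. Our aim is to derive such solutions from the compressible equations.

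Limits with large density variations are well understood for smooth solutions. M\'etivier and Schochet \cite{MS} treated the non-isentropic Euler equations, and Alazard \cite{Al} the full Navier--Stokes equations with heat conduction. Their time interval is determined by high Sobolev norms of the data. Recent extensions concern no-slip walls \cite{GJJO} and flows close to a planar diffusion wave \cite{JLM}.

The theory of global weak solutions began with Lions and Masmoudi \cite{LM} and Desjardins and Grenier \cite{DG}. It now includes heat conduction \cite{FN}, reacting mixtures \cite{FP} and potential temperature transport \cite{FKNZ}. In these three works the variations of temperature or composition vanish with the Mach number. Composition variations of order one were reached by Druet \cite{Dr} with the relative energy method, in a scaling where the entropy of mixing is of order one. That method needs a sufficiently smooth solution of the limit problem, which in general is available only for a short time. For viscosities that vanish on vacuum, barotropic flows have been treated with the help of capillarity \cite{AHM}, of a cold pressure \cite{FZ}, or of a relative entropy \cite{CFLZ}. To our knowledge, no earlier result passes from compressible weak solutions to weak solutions of a system like \eqref{KS} for large data and all times.

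The first obstacle is the energy itself. For a mixture, the free energy of a nonuniform composition is of order $\ep^{-2}$, and diffusion releases an amount of the same order. The energy inequality therefore gives only $\|\sqrt\vr\vu\|_{L^2}=O(\ep^{-1})$. We use instead the velocity
\begin{equation}\label{defw}
\vw=\vu+\kappa\nabla\log\vr .
\end{equation}
This velocity and its quadratic functional come from the entropy of Bresch and Desjardins \cite{BD} and from its two-velocity form \cite{BGZ,BDZ}. A formal low Mach number limit of a modified two-velocity model is mentioned in \cite{BDZ}. For mixtures at fixed Mach number, Zatorska \cite{Z1,Z2} combined the Bresch--Desjardins bound on $\nabla\vr$ with the dissipation due to diffusion to control the remaining gradients. What we add is an exact cancellation. In terms of $\vw$, the work of the pressure is balanced by a functional of $n$ alone, and the entropy of mixing drops out.

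Two further difficulties remain. The kinetic energy may concentrate near vacuum, and the estimate of Mellet and Vasseur \cite{MV}, which usually prevents this, is not uniform in $\ep$. We use a Morawetz type multiplier in the renormalized momentum equation of Lacroix-Violet and Vasseur \cite{LV}, with a truncation level that depends on $\ep$. Moreover, sound travels through a rough medium that changes in time. As in \cite{MS}, local decay comes from the absence of eigenvalues of the frozen acoustic operator. We exploit this through the RAGE theorem, following Feireisl \cite{F}. The limit density has exactly the integrability required by a theorem of Koch and Tataru \cite{KT}.

System \eqref{sys} contains no viscous heating, and we make no claim about the Navier--Stokes--Fourier system. Section \ref{s2} lists the hypotheses and Section \ref{s3} states the results. Estimates uniform in $\ep$ are proved in Section \ref{s4}, and the limit is taken in Section \ref{s5}. Section \ref{s6} constructs the solutions of \eqref{sys}.

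\section{Constitutive relations and main hypotheses}\label{s2}

\head{The equation of state.} The pressure is $n^\gamma$, where
\begin{equation}\label{h1}
1\le\gamma<2 .
\end{equation}
Its potential $H$ is defined by $H''(n)=\gamma n^{\gamma-2}$ and $H(1)=H'(1)=0$. Thus
\begin{equation}\label{H}
nH'(n)-H(n)=n^\gamma-1,\qquad n^\gamma-1-\gamma(n-1)=(\gamma-1)H(n).
\end{equation}

\head{The transport coefficients.} We fix $0<a<b$ and suppose that
\begin{equation}\label{h2}
0<\kappa<2\nu,\qquad \Lambda\in C^\infty([a,b]),\qquad \Lambda\ge1,\qquad \Lambda(a)=\Lambda(b)=1 .
\end{equation}
The ratio $b/a$ is arbitrary. The first condition says that the Schmidt or Prandtl number $\nu/\kappa$ exceeds $1/2$. In common gases this number is about $0.7$.

\head{The binary mixture.} Let $m_1<m_2$ be the molar masses and $n_1,n_2$ the molar densities. Put $n=n_1+n_2$, $\vr=m_1n_1+m_2n_2$ and $Y_1=m_1n_1/\vr$. The species satisfy $m_k\big(\pt n_k+\Div(n_k\vu)\big)+\Div{\bf j}_k=0$. For a constant binary diffusivity $\kappa$, the Maxwell--Stefan fluxes are (see \cite[Chapter 2]{Gi})
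$$
{\bf j}_1=-{\bf j}_2=-\kappa\,\frac{m_1m_2n^2}{\vr}\,{\bf d}_1,\qquad
{\bf d}_1=\nabla\frac{n_1}{n}+\Big(\frac{n_1}{n}-Y_1\Big)\nabla\log n=\frac{\nabla n_1-Y_1\nabla n}{n}.
$$
Since $(m_2-m_1)n_1=m_2n-\vr$ and $(m_2-m_1)Y_1=m_1(m_2\Theta-1)$, we find
$$
-\frac{{\bf j}_1}{m_1}-\frac{{\bf j}_2}{m_2}=\kappa\big(\Lambda(\Theta)\nabla n-\Theta\nabla\vr\big),\qquad
\Lambda(\Theta)=1+(1-m_1\Theta)(m_2\Theta-1).
$$
The species equations are therefore equivalent to the first and third equations of \eqref{sys}. The conditions on $\Lambda$ hold with $a=1/m_2$ and $b=1/m_1$, and $a\vr\le n\le b\vr$ means that $n_1,n_2\ge0$.

\head{The potential temperature.} For $\Lambda\equiv1$ the third equation of \eqref{sys} reads
$$\pt(\vr\Theta)+\Div(\vr\Theta\vu)=\kappa\Div(\vr\nabla\Theta),$$
and the pressure is $(\vr\Theta)^\gamma$. This is the usual model of dry air with a constant eddy diffusivity. Here $a$ and $b$ are any positive bounds for the initial value of $\Theta$.

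\head{Initial data.} Fix a density at infinity $\vrb\in[1/b,1/a]$. We call $(\vr^0,n^0,\vu^0)$ admissible if $\vr^0\ge0$ and
\begin{equation}\label{data}
a\vr^0\le n^0\le b\vr^0,\quad \sqrt{\vr^0}-\sqrt{\vrb}\in H^1(\R^3),\quad \sqrt{\vr^0}\vu^0\in L^2(\R^3),\quad H(n^0)\in L^1(\R^3).
\end{equation}
Vacuum is allowed. We introduce the entropy
\begin{equation}\label{E}
\cE=\int\Big(\frac12\big|\sqrt\vr\vu+2\kappa\nabla\sqrt\vr\big|^2+2\kappa(2\nu-\kappa)|\nabla\sqrt\vr|^2+\frac{H(n)}{\ep^2}\Big)\,dx
\end{equation}
and denote its initial value by $\cE^0$. The first term of the integrand is $\frac12\vr|\vw|^2$.

\section{Weak formulation and main results}\label{s3}

On the set $\{\vr=0\}$ we put $\vu={\bf 0}$ and $\Theta=a$. In the next definition, $\vG$ plays the role of $\sqrt\vr\nabla\vu$.

\begin{Definition}\label{def1}
A triple $(\vr,n,\vu)$ with $\vr\ge0$ and $a\vr\le n\le b\vr$ is a weak solution of \eqref{sys} if there is a matrix field $\vG\in L^2((0,\infty)\times\R^3)$ for which the following hold.

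\smallskip\noindent
1. The entropy inequality: $\sqrt\vr\vu,\ \nabla\sqrt\vr\in L^\infty(0,\infty;L^2)$, $\nabla n^{\gamma/2}\in L^2(0,\infty;L^2)$, and for a.e.\ $t$
\begin{equation}\label{ent}
\cE(t)+\int_0^t\!\!\int\Big((2\nu-\kappa)|\vG^s|^2+\kappa|\vG^a|^2+\frac{4\kappa}{\gamma\ep^2}|\nabla n^{\gamma/2}|^2\Big)\le\cE^0 .
\end{equation}
2. The balance laws: for all $\phi,\vpsi\in C_c^\infty([0,\infty)\times\R^3)$,
\begin{gather}
\int\vr^0\phi(0)+\iint\big(\vr\pt\phi+\vr\vu\cdot\nabla\phi\big)=0,\label{w1}\\
\int\vr^0\vu^0\cdot\vpsi(0)+\iint\Big(\vr\vu\cdot\pt\vpsi+\big(\vr\vu\otimes\vu-2\nu\sqrt\vr\vG^s\big):\nabla\vpsi+\frac{n^\gamma}{\ep^2}\Div\vpsi\Big)=0,\label{w2}\\
\int n^0\phi(0)+\iint\Big(n\pt\phi+\big(n\vu+\kappa\Theta\nabla\vr-\kappa\Lambda(\Theta)\nabla n\big)\cdot\nabla\phi\Big)=0.\label{w3}
\end{gather}
3. The renormalized relations: for every $\varphi\in C_c^\infty(\R^3)$, with gradient $\varphi'$ and Hessian $\varphi''$,
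\begin{gather}
\nabla\big(\vr\varphi(\vu)\big)=\sqrt\vr\,\vG^T\varphi'(\vu)+\varphi(\vu)\nabla\vr,\label{r1}\\
\pt\big(\vr\varphi(\vu)\big)+\Div\big(\vr\varphi(\vu)\vu\big)-2\nu\Div\big(\sqrt\vr\,\vG^s\varphi'(\vu)\big)+\ep^{-2}\varphi'(\vu)\cdot\nabla n^\gamma=R_\varphi\label{r2}
\end{gather}
in the sense of distributions on $(0,\infty)\times\R^3$. Here $R_\varphi$ is a measure of total variation at most $c_0\|\varphi''\|_\infty\cE^0$, and $c_0=2\nu/\min\{\kappa,2\nu-\kappa\}$.
\end{Definition}

All terms are locally integrable, because $\nabla n=\frac2\gamma n^{1-\gamma/2}\nabla n^{\gamma/2}$ and $\nabla n^\gamma=2n^{\gamma/2}\nabla n^{\gamma/2}$. The third item is a variant of the notion introduced in \cite{LV}. We apply it to the components of
\begin{equation}\label{trunc}
\Phi_M(\vv)=\tau(|\vv|/M)\,\vv,
\end{equation}
where $\tau$ is smooth, $0\le\tau\le1$, $\tau=1$ on $[0,1]$ and $\tau=0$ on $[2,\infty)$. We have $|\Phi_M'|\le C$ and $|\Phi_M''|\le C/M$. Letting $M\to\infty$ in \eqref{r1} gives
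\begin{equation}\label{gradm}
\nabla(\vr\vu)=\sqrt\vr\,\vG+2\sqrt\vr\vu\otimes\nabla\sqrt\vr .
\end{equation}

\begin{Definition}\label{def2}
A pair $(\vr,\vu)$ is a weak solution of \eqref{KS} with data $(\vr^0,\vu^0)$ if $1/b\le\vr\le1/a$, if for all $T>0$
$$
\vr-\vrb\in L^\infty(0,T;H^1)\cap L^2(0,T;H^2),\qquad \vu\in L^\infty(0,T;L^2)\cap L^2(0,T;H^1),
$$
if $\Div\vu=-\kappa\Delta\log\vr$ a.e., if \eqref{w1} holds, and if \eqref{w2} holds with $\vG=\sqrt\vr\nabla\vu$ for all solenoidal $\vpsi$. For such $\vpsi$ the pressure term is absent.
\end{Definition}

This is the class of \cite{BGZ}, transferred from the torus to $\R^3$. Our main result is the following.

\begin{Theorem}\label{main}
Assume \eqref{h1} and \eqref{h2}. Let $\ep\to0$ along a sequence, and let $(\vr_\ep,n_\ep,\vu_\ep)$ be weak solutions of \eqref{sys} whose admissible data satisfy
\begin{equation}\label{ill}
\sup_\ep\cE_\ep^0<\infty,\qquad \vr_\ep^0\to\vr^0\ \mbox{ in }L^1_\loc,\qquad \sqrt{\vr_\ep^0}\vu_\ep^0\rightharpoonup\sqrt{\vr^0}\vu^0\ \mbox{ in }L^2,
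\end{equation}
where $\vr^0-\vrb\in L^2(\R^3)$. Then there is a subsequence such that, for every $T>0$ and every ball $B$,
\begin{gather*}
\vr_\ep\to\vr\quad\mbox{in }C([0,T];L^p(B)),\quad 1\le p<3,\\
\sqrt{\vr_\ep}\vu_\ep\to\sqrt\vr\vu\quad\mbox{and}\quad \ep^{-1}\big(n_\ep^{\gamma/2}-1\big)\to0\quad\mbox{in }L^2((0,T)\times B).
\end{gather*}
The pair $(\vr,\vu)$ is a weak solution of \eqref{KS} with data $(\vr^0,\vu^0)$, and for a.e.\ $t$
\begin{equation}\label{entlim}
\int\Big(\frac{\vr|\vw|^2}2+2\kappa(2\nu-\kappa)|\nabla\sqrt\vr|^2\Big)(t)+\int_0^t\!\!\int\vr\Big((2\nu-\kappa)|\D(\vu)|^2+\kappa|\A(\vu)|^2\Big)\le\liminf_{\ep\to0}\cE_\ep^0 .
\end{equation}
\end{Theorem}

The solutions to which this theorem applies always exist.

\begin{Theorem}\label{exist}
Assume \eqref{h1} and \eqref{h2}. For every $\ep\in(0,1]$ and all admissible data, system \eqref{sys} has a weak solution in the sense of Definition \ref{def1}.
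\end{Theorem}

\begin{Remark}
Take any $\vr^0$ with values in $[1/b,1/a]$ and $\vr^0-\vrb\in H^1$, any $\vu^0\in L^2$ and any $r^0\in H^1\cap L^\infty$. Then \eqref{ill} holds, for small $\ep$, with
$$n_\ep^0=1+\ep r^0,\qquad \vr_\ep^0=\vr^0n_\ep^0,\qquad \vu_\ep^0=\vu^0.$$
We do not require $\Div\vu^0=-\kappa\Delta\log\vr^0$. Definition \ref{def2} sees $\vr^0\vu^0$ only modulo gradients, and the gradient part is radiated as sound. If $r^0=0$ and the constraint does hold, then \eqref{entlim} is the entropy inequality of \cite{BGZ}.
\end{Remark}

The proof of Theorem \ref{main} has two stages. We first show that the kinetic energy cannot concentrate. We then show that it cannot oscillate.

\section{A priori estimates}\label{s4}

\subsection{The entropy identity}

We begin with the computation behind \eqref{ent}, in the form needed in Section \ref{s6}. With $\vw$ given by \eqref{defw}, the first and third equations of \eqref{sys} are equivalent to
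\begin{equation}\label{parab}
\pt\vr+\Div(\vr\vw)=\kappa\Delta\vr,\qquad \pt n+\Div(n\vw)=\kappa\Div\big(\Lambda(\Theta)\nabla n\big).
\end{equation}

\begin{Lemma}\label{Lent}
Let $\vr,n>0$ be classical solutions of \eqref{parab} on a torus, with $\vr$ and $\vw$ smooth in $x$ and $C^1$ in $t$. Denote by $\vF$ the left-hand side of the momentum equation in \eqref{sys}. Then
\begin{equation}\label{Fw}
\vF=\vr\pt\vw+\vr(\vu\cdot\nabla)\vw-\Div\Big(\vr\big((2\nu-\kappa)\D(\vu)+\kappa\A(\vu)\big)\Big)+\ep^{-2}\nabla n^\gamma
\end{equation}
and
\begin{equation}\label{id}
\frac{d\cE}{dt}+\int\Big((2\nu-\kappa)\vr|\D(\vu)|^2+\kappa\vr|\A(\vu)|^2+\frac{4\kappa}{\gamma\ep^2}\Lambda(\Theta)|\nabla n^{\gamma/2}|^2\Big)=\int\vF\cdot\vw .
\end{equation}
\end{Lemma}

\pf Put ${\bf z}=\nabla\log\vr$. The gradient of the continuity equation is
\begin{equation}\label{zeq}
\vr\pt{\bf z}+\vr(\vu\cdot\nabla){\bf z}+\Div\big(\vr(\nabla\vu)^T\big)={\bf 0}.
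\end{equation}
Adding $\kappa$ times \eqref{zeq} to $\vF$ gives \eqref{Fw}. We multiply \eqref{Fw} by $\vw$ and use $\nabla\vw=\nabla\vu+\kappa\nabla{\bf z}$, where $\nabla{\bf z}$ is symmetric:
\begin{multline*}
\frac{d}{dt}\int\frac{\vr|\vw|^2}2+\int\vr\Big((2\nu-\kappa)|\D(\vu)|^2+\kappa|\A(\vu)|^2\Big)\\
+\kappa(2\nu-\kappa)\int\vr\D(\vu):\nabla{\bf z}+\frac1{\ep^2}\int\vw\cdot\nabla n^\gamma=\int\vF\cdot\vw .
\end{multline*}
Multiplying \eqref{zeq} by ${\bf z}$ gives
$$2\frac{d}{dt}\int|\nabla\sqrt\vr|^2=\int\vr\D(\vu):\nabla{\bf z}.$$
Multiplying the second equation of \eqref{parab} by $H'(n)$ and using \eqref{H} gives
$$\frac{d}{dt}\int H(n)+\frac{4\kappa}\gamma\int\Lambda(\Theta)|\nabla n^{\gamma/2}|^2=\int\vw\cdot\nabla n^\gamma .$$
These three relations combine to \eqref{id}. $\Box$

\subsection{Estimates of the pressure}

Until the end of Section \ref{s5} we consider the solutions of Theorem \ref{main}. In this section we omit the index $\ep$. Constants are independent of $\ep$, but may depend on $T$ and on a ball $B$. Put
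$$
f=n^{\gamma/2}-1,\qquad y(t)=\ep^{-1}\|\nabla f(t)\|_{L^2},\qquad \cB=\{|n-1|>1/4\}.
$$
By \eqref{ent},
\begin{equation}\label{bounds}
\|\sqrt\vr\vu\|_{L^\infty L^2}+\|\nabla\sqrt\vr\|_{L^\infty L^2}+\ep^{-2}\|H(n)\|_{L^\infty L^1}+\|\vG\|_{L^2L^2}+\|y\|_{L^2(0,\infty)}\le C .
\end{equation}
Since $f^2\le CH(n)$, we have $\|f\|_{L^2}\le C\ep$, and Sobolev's inequality gives $\|f\|_{L^6}\le C\ep y$. By interpolation, $\int|f|^{10/3}\le C\ep^{10/3}y^2$. On $\cB$ we have $1+\vr+n^\gamma\le Cf^2\le C|f|^{10/3}$. Hence, for a.e.\ $t$,
\begin{equation}\label{bad}
\int_{\cB(t)}(1+\vr+n^\gamma)\,dx\le C\min\big\{\ep^2,\ \ep^{10/3}y(t)^2\big\}.
\end{equation}
It follows that
\begin{equation}\label{nloc}
\|n(t)-1\|_{L^1(B)}\le C\ep,\qquad \|\nabla n(t)\|_{L^1(B)}\le C\ep y(t),\qquad \|\sqrt{\vr(t)}\|_{H^1(B)}\le C .
\end{equation}

\subsection{Estimates of large velocities}

From now on we use the truncation \eqref{trunc} with
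$$M=\ep^{-4/3}.$$
This level is far above the speed of sound, so that the pressure force on faster particles is negligible. It is also low enough for \eqref{bad} to control the energy of slower particles in $\cB$. We write $\langle x\rangle=(1+|x|^2)^{1/2}$.

\begin{Lemma}\label{Lmor}
We have
$$\int_0^T\!\!\int\langle x\rangle^{-3}\big(1-\tau(|\vu|/M)\big)\vr|\vu|^2\le C\ep^{1/3}.$$
\end{Lemma}

\pf Put ${\bf Z}=\vu-\Phi_M(\vu)$ and ${\bf J}=\vI-\Phi_M'(\vu)$. We subtract \eqref{r2}, written for the components of $\Phi_M$, from the momentum equation:
\begin{equation}\label{Zeq}
\pt(\vr{\bf Z})+\Div(\vr{\bf Z}\otimes\vu)-2\nu\Div(\sqrt\vr\,{\bf J}\vG^s)+\ep^{-2}{\bf J}\nabla n^\gamma={\bf R}.
\end{equation}
The measure ${\bf R}$ has total variation at most $C/M$.

Both ${\bf Z}$ and ${\bf J}$ vanish outside $\cU=\{|\vu|>M\}$, and $\int_{\cU(t)}\vr\le CM^{-2}$. By the Cauchy--Schwarz inequality,
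$$\|\vr{\bf Z}\|_{L^\infty(0,T;L^1)}+\|\sqrt\vr\,{\bf J}\vG^s\|_{L^1((0,T)\times\R^3)}\le C/M .$$
Outside $\cB$ we have $n^\gamma\le C\vr$. So \eqref{bad} gives $\int_{\cU(t)}n^\gamma\le C(M^{-2}+\ep^{10/3}y^2)$, and
$$
\frac1{\ep^2}\int_0^T\!\!\int|{\bf J}\nabla n^\gamma|\le\frac C\ep\int_0^Ty\,\big(M^{-1}+\ep^{5/3}y\big)\,dt\le C\ep^{1/3}.
$$

Also $\vr{\bf Z}\otimes\vu$ is integrable on $(0,T)\times\R^3$. After a cut-off at infinity we may therefore test \eqref{Zeq} with $\zeta(t)\,x/\langle x\rangle$, where $\zeta\in C_c^\infty(0,T)$, $0\le\zeta\le1$ and $\|\zeta'\|_{L^1}\le2$. All terms other than the convective one contribute $O(\ep^{1/3})$. For the convective term we have
$$\vr{\bf Z}\otimes\vu=\big(1-\tau(|\vu|/M)\big)\vr\vu\otimes\vu,\qquad \nabla\frac{x}{\langle x\rangle}\ge\langle x\rangle^{-3}\vI .$$
Letting $\zeta$ increase to $1$ proves the lemma. $\Box$

\subsection{Estimates of the truncated velocity}

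Choose $\chi\in C_c^\infty((\frac12,\frac32))$ with $0\le\chi\le1$ and $\chi=1$ on $[\frac34,\frac54]$. Define
$$\vV=\chi(n)\Phi_M(\vu).$$

\begin{Lemma}\label{LV}
We have
\begin{equation}\label{gradV}
\nabla\vV=\chi(n)\vr^{-1/2}\Phi_M'(\vu)\vG+{\bf P},\qquad \|{\bf P}\|_{L^1((0,T)\times\R^3)}\le C\ep^{2/3}.
\end{equation}
Moreover,
\begin{equation}\label{equi}
\|\vV\|_{L^{8/3}((0,T)\times B)}\le C,\qquad \int_0^T\!\!\int_B\vr|\vu-\vV|^2\le C\ep^{1/3}.
\end{equation}
In particular, the sequence $\vr_\ep|\vu_\ep|^2$ is uniformly integrable on $(0,T)\times B$.
\end{Lemma}

\pf Take $\beta\in C_c^\infty(0,\infty)$ with $\beta(s)=1/s$ near $[\frac1{2b},\frac3{2a}]$. Then $\vV=\chi(n)\beta(\vr)\cdot\vr\Phi_M(\vu)$. For a.e.\ $t$ the first factor lies in $H^1_\loc\cap L^\infty$. By \eqref{r1} and \eqref{nloc} the second lies in $W^{1,3/2}_\loc$. The product rule and \eqref{r1} give the formula in \eqref{gradV}, with ${\bf P}=\Phi_M(\vu)\otimes\nabla\chi(n)$.

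Now $|{\bf P}|\le CM|\nabla f|1_\cB$, and $|\cB(t)|\le C\ep^2$. H\"older's inequality yields
$$
\|{\bf P}(t)\|_{L^{3/2}}\le CM\ep^{1+1/3}y(t)=Cy(t),\qquad \|{\bf P}(t)\|_{L^1}\le CM\ep^2y(t)=C\ep^{2/3}y(t).
$$
Since $|\vV|\le C\sqrt\vr|\vu|$, the field $\vV$ is bounded in $L^\infty(0,T;L^2)$. It is thus also bounded in $L^2(0,T;W^{1,3/2}(B))\subset L^2(0,T;L^3(B))$. Interpolation gives the bound in $L^{8/3}$.

Finally,
$$\vr|\vu-\vV|^2\le2\big(1-\tau(|\vu|/M)\big)\vr|\vu|^2+CM^2\vr1_\cB .$$
Lemma \ref{Lmor} controls the first term. By \eqref{bad}, the integral of the second is at most $CM^2\ep^{10/3}=C\ep^{2/3}$. Uniform integrability follows from \eqref{equi}, because $\vr$ is bounded where $\vV\ne{\bf 0}$. $\Box$

\section{Passage to the limit}\label{s5}

This section proves Theorem \ref{main}. Subsequences are not relabelled.

\subsection{Strong convergence of the density and regularity of the limit}

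By \eqref{bounds} and \eqref{nloc}, $\vr_\ep$ is bounded in $L^\infty(0,T;W^{1,3/2}(B))$ and $\pt\vr_\ep$ is bounded in $L^\infty(0,T;W^{-1,3/2}(B))$. The Aubin--Lions--Simon lemma \cite{Si} gives
$$\vr_\ep\to\vr\quad\mbox{in } C([0,T];L^p(B)),\quad p<3,$$
with $\vr(0)=\vr^0$. Since $n_\ep\to1$, we have $1/b\le\vr\le1/a$. The functions $\Theta_\ep$ are bounded, and $\vr\Theta_\ep-1=\Theta_\ep(\vr-\vr_\ep)+n_\ep-1$. Therefore
\begin{equation}\label{Theta}
\Theta_\ep\to1/\vr\quad\mbox{in }L^\infty(0,T;L^q(B)),\quad q<\infty .
\end{equation}
We define $\vu$ and $\vG$ by
$$
\sqrt{\vr_\ep}\vu_\ep\overset{*}{\rightharpoonup}\sqrt\vr\vu\ \mbox{ in }L^\infty(0,\infty;L^2),\qquad \vG_\ep\rightharpoonup\vG\ \mbox{ in }L^2((0,\infty)\times\R^3).
$$
We also have $\nabla\sqrt{\vr_\ep}\overset{*}{\rightharpoonup}\nabla\sqrt\vr$, and \eqref{w1} passes to the limit. Define $\vw$ by \eqref{defw}.

\begin{Lemma}\label{Lreg}
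We have $\vG=\sqrt\vr\nabla\vu$ and $\Div\vw=0$. The pair $(\vr,\vu)$ has the regularity listed in Definition \ref{def2}.
\end{Lemma}

\pf By \eqref{equi} and the strong convergence of the density, $\vV_\ep\rightharpoonup\vu$. The coefficient of $\vG_\ep$ in \eqref{gradV} is bounded. It converges to $\vr^{-1/2}\vI$ locally in measure, since $|\cB(t)\cup\cU(t)|\le C(\ep^2+M^{-2})$. Passing to the limit in \eqref{gradV} gives $\nabla\vu=\vr^{-1/2}\vG$.

In \eqref{w3} we have $n_\ep\to1$, $n_\ep^0\to1$ and $\nabla n_\ep\to0$ in $L^1_\loc$. By \eqref{Theta},
$$n_\ep\vu_\ep+\kappa\Theta_\ep\nabla\vr_\ep=\Theta_\ep\sqrt{\vr_\ep}\,\big(\sqrt{\vr_\ep}\vu_\ep+2\kappa\nabla\sqrt{\vr_\ep}\big)\rightharpoonup\vw .$$
Hence $\Div\vw=0$, that is, $\kappa\Delta\log\vr=-\Div\vu\in L^2(0,\infty;L^2)$.

The difference $\vr(t)-\vr^0=-\Div\int_0^t\vr\vu\,ds$ is bounded in $H^{-1}(\R^3)$ for $t\le T$, and its gradient is bounded in $L^2$. Thus $\vr-\vrb\in L^\infty(0,T;H^1)$. It follows that $\log(\vr/\vrb)\in L^2(0,T;H^2)$. Since $\vr$ is bounded above and below, the inequality $\|\nabla g\|_{L^4}^2\le C\|g\|_{L^\infty}\|g\|_{H^2}$ gives the same regularity for $\vr-\vrb$. $\Box$

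\subsection{The frozen acoustic operator}

We use the following special case of \cite[Theorem 3]{KT}. The space $L^2$ is the endpoint class $L^{(d+1)/2}$ of that paper in dimension $d=3$.

\begin{Theorem}[Koch and Tataru]\label{TKT}
Let $W\in L^2(\R^3)$ be real and let $E>0$. If $z\in H^1(\R^3)$ satisfies $-\Delta z-Wz=Ez$, then $z=0$.
\end{Theorem}

In this subsection $\vr=\vr(x)$ is a fixed function with values in $[1/b,1/a]$ and with $\vr-\vrb\in H^2(\R^3)$. On the space of pairs $X=(r,\vm)\in L^2(\R^3;\R\times\R^3)$ define
$$
\|X\|_\vr^2=\int\Big(\gamma r^2+\frac{|\vm|^2}\vr\Big),\qquad \cA(r,\vm)=-\Big(\Div\frac\vm\vr,\ \gamma\nabla r\Big).
$$
The operator $\cA$ is skew-adjoint on the domain $\{r\in H^1,\ \Div(\vm/\vr)\in L^2\}$. The pairs with $r,\ \vm/\vr\in C_c^\infty$ form a core. Consequently, every weakly continuous $L^2$-valued distributional solution of $\partial_sX=\cA X$ equals $e^{s\cA}X(0)$. The kernel of $\cA$ consists of the pairs $(0,\vr\vpsi)$ with $\vpsi\in L^2$ solenoidal. Thus $(r,\vm)\perp\ker\cA$ if and only if $\int\vm\cdot\vpsi=0$ for all such $\vpsi$.

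\begin{Lemma}\label{Lrage}
For every $\Psi\in L^2(\R^3;\R^4)$,
$$
\lim_{S\to\infty}\ \sup\Big\{\frac1S\int_0^S\big|(e^{s\cA}X,\Psi)_\vr\big|^2ds\ :\ X\perp\ker\cA,\ \|X\|_\vr\le1\Big\}=0 .
$$
\end{Lemma}

\pf Suppose that $(r,\vm)$ is a complex eigenvector with eigenvalue $i\lambda\ne0$. Then $r\in H^1$ and $-\gamma\Div(\vr^{-1}\nabla r)=\lambda^2r$. Put $\sigma=\vr^{-1/2}$ and $z=\sigma r$. Since $\nabla\sigma\in H^1$, we have $z\in H^1$ and $\Div(\sigma^2\nabla r)=\sigma\Delta z-z\Delta\sigma$. Hence
$$
-\Delta z-Wz=\frac{\lambda^2\vrb}\gamma z,\qquad W=\frac{\lambda^2}\gamma(\vr-\vrb)-\frac{\Delta\sigma}\sigma\in L^2(\R^3).
$$
Theorem \ref{TKT} gives $r=0$, and then $\vm={\bf 0}$. So $\cA$ has no nonzero eigenvalue.

The rest is the usual proof of the RAGE theorem. We may assume that $\Psi\perp\ker\cA$, so that the spectral measure of $\Psi$ has no atoms. The supremum is at most the norm of the operator
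$$X\mapsto\frac1S\int_0^S(X,e^{-s\cA}\Psi)_\vr\,e^{-s\cA}\Psi\,ds .$$
The square of its Hilbert--Schmidt norm is
$$\frac1{S^2}\int_0^S\!\!\int_0^S\big|(e^{(s-s')\cA}\Psi,\Psi)_\vr\big|^2ds\,ds',$$
which tends to zero by Wiener's theorem. $\Box$

\subsection{Local decay of the acoustic waves}

We return to the sequence of solutions, and write $\langle\cdot,\cdot\rangle$ for the usual pairing in $x$. Put
$$
r_\ep=\frac{n_\ep-1}\ep,\qquad \vm_\ep=\vr_\ep\vu_\ep+\kappa\nabla\vr_\ep,\qquad X_\ep=(r_\ep,\vm_\ep),\qquad X=(0,\vr\vw).
$$
By \eqref{bounds} and \eqref{bad}, for a.e.\ $t$,
\begin{equation}\label{split}
\|X_\ep(t)1_{\cB(t)^c}\|_{L^2}\le C,\qquad \|X_\ep(t)1_{\cB(t)}\|_{L^1}\le C\ep .
\end{equation}
Using \eqref{H}, we write the balance laws as
\begin{equation}\label{ac}
\ep\pt r_\ep+\Div(\Theta_\ep\vm_\ep)=\kappa\Div\big(\Lambda(\Theta_\ep)\nabla n_\ep\big),\qquad \ep\pt\vm_\ep+\gamma\nabla r_\ep=\ep\Div{\bf K}_\ep,
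\end{equation}
where
$$
{\bf K}_\ep=-\vr_\ep\vu_\ep\otimes\vu_\ep+2\nu\sqrt{\vr_\ep}\vG_\ep^s-\Big((\gamma-1)\frac{H(n_\ep)}{\ep^2}+\kappa\Div(\vr_\ep\vu_\ep)\Big)\vI .
$$
By \eqref{gradm}, \eqref{bounds} and \eqref{nloc},
\begin{equation}\label{rhs}
\ep^{-1}\Lambda(\Theta_\ep)\nabla n_\ep\quad\mbox{and}\quad{\bf K}_\ep\quad\mbox{are bounded in }L^2(0,T;L^1(B)).
\end{equation}
We take $X_\ep$ to be continuous in time with values in distributions.

\begin{Lemma}\label{Ldecay}
For every $\Psi\in C_c^\infty(\R^3;\R^4)$ we have $\langle X_\ep,\Psi\rangle\to\langle X,\Psi\rangle$ in $L^2(0,T)$.
\end{Lemma}

\pf {\it Step 1: averaging over acoustic times.} The functions $h_\ep=\langle X_\ep,\Psi\rangle$ and $h=\langle X,\Psi\rangle$ are uniformly bounded on $(0,\infty)$. For $S>0$ put
$$g_S(t)=\limsup_{\ep\to0}\frac1S\int_0^S|h_\ep(t+\ep s)-h(t)|^2ds .$$
Shifting time by $\ep s\le\ep S$ changes $\int_0^T|h_\ep-h|^2dt$ by $O(\ep S)$, and translations of $h$ are continuous in $L^2$. Averaging in $s$ and using Fatou's lemma, we obtain
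$$\limsup_{\ep\to0}\int_0^T|h_\ep-h|^2dt\le2\int_0^Tg_S(t)\,dt .$$
The functions $g_S$ are uniformly bounded. It is therefore enough to prove that $g_S(t)\to0$ as $S\to\infty$, for a.e.\ $t$.

{\it Step 2: choice of $t$.} Let $\vpsi\in C_c^\infty(\R^3)$ be solenoidal. By \eqref{ac} and \eqref{rhs}, the functions $\langle\vm_\ep,\vpsi\rangle$ are bounded in $H^1(0,T)$. They converge weakly to $\langle\vr\vw,\vpsi\rangle$, and hence locally uniformly to its continuous representative. Fix a countable family of such fields which is dense among the solenoidal fields in $L^2$. By Lemma \ref{Lreg}, almost every $t$ has the following properties:
\begin{equation}\label{goodt}
\vr(t)-\vrb\in H^2,\quad \|X(t)\|_{L^2}\le C,\quad \Div\vw(t)=0,\quad \langle\vm_\ep(t),\vpsi\rangle\to\langle\vr\vw(t),\vpsi\rangle
\end{equation}
for all $\vpsi$ in the family. Fix such a $t$, and let $\cA$ be the operator associated with $\vr(t)$. Then $X(t)\in\ker\cA$.

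{\it Step 3: the limit in the fast time.} Fix $S$, and take a subsequence along which the upper limit $g_S(t)$ is attained. Put $\tilde X_\ep(s)=X_\ep(t+\ep s)$ for $0\le s\le S$. By \eqref{rhs}, the right-hand sides of \eqref{ac}, evaluated at time $t+\ep s$ and paired with a test function, are $O(\sqrt\ep)$ in $L^2(0,S)$. Together with \eqref{split}, this shows that $\langle\tilde X_\ep,\Psi'\rangle$ is bounded in $H^1(0,S)$ for every test function $\Psi'$.

Along a further subsequence these functions converge uniformly to $\langle\tilde X,\Psi'\rangle$. By \eqref{split}, $\tilde X=(\tilde r,\tilde\vm)$ is weakly continuous with values in $L^2$, and $\|\tilde X(s)\|_{L^2}\le C$ with $C$ independent of $S$.

By \eqref{Theta} and the continuity of $\vr$ in time, $\Theta_\ep(t+\ep s)\to1/\vr(t)$ in $L^2((0,S)\times B)$. These functions are bounded. So \eqref{split} shows that $(\Theta_\ep\vm_\ep)(t+\ep s)$ converges to $\tilde\vm/\vr(t)$ in the sense of distributions. Thus $\partial_s\tilde X=\cA\tilde X$, and
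$$\tilde X(s)-X(t)=e^{s\cA}\big(\tilde X(0)-X(t)\big).$$
By \eqref{goodt}, the vector $\tilde X(0)-X(t)$ is orthogonal to $\ker\cA$, and its norm is at most $C$. Let $\Psi^\sharp$ represent the functional $\langle\cdot,\Psi\rangle$ in the scalar product $(\cdot,\cdot)_{\vr(t)}$. Then
$$g_S(t)=\frac1S\int_0^S\Big|\Big(e^{s\cA}\big(\tilde X(0)-X(t)\big),\Psi^\sharp\Big)_{\vr(t)}\Big|^2ds .$$
The vector $\tilde X(0)$ may depend on $S$. The supremum in Lemma \ref{Lrage} allows for this, and we conclude that $g_S(t)\to0$. $\Box$

\subsection{Limit in the momentum equation and in the entropy inequality}

\noindent{\bf (i) Strong convergence of the velocity.} We have $\vr_\ep\vu_\ep=\vm_\ep-\kappa\nabla\vr_\ep$. By Lemma \ref{Ldecay} and the convergence of the density, $\langle\vr_\ep\vu_\ep,\vpsi\rangle\to\langle\vr\vu,\vpsi\rangle$ in $L^2(0,T)$ for every test field $\vpsi$. So for each spatial mollifier $\eta$, dominated convergence gives $\eta*(\vr_\ep\vu_\ep)\to\eta*(\vr\vu)$ in $L^1((0,T)\times B)$.

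By \eqref{gradm}, $\vr_\ep\vu_\ep$ is bounded in $L^2(0,T;W^{1,1}_\loc)$. The error of mollification is thus small uniformly in $\ep$, and $\vr_\ep\vu_\ep\to\vr\vu$ in $L^1((0,T)\times B)$. Since $\vr\ge1/b$, it follows that $\sqrt{\vr_\ep}\vu_\ep\to\sqrt\vr\vu$ locally in measure. Lemma \ref{LV} and Vitali's theorem give convergence in $L^2((0,T)\times B)$.

\head{(ii) Strong convergence of the pressure fluctuation.} We have $|f_\ep-\frac\gamma2(n_\ep-1)|\le CH(n_\ep)$. Hence $\ep^{-1}f_\ep-\frac\gamma2r_\ep\to0$ in $L^\infty(0,T;L^1)$. Lemma \ref{Ldecay} gives $\langle\ep^{-1}f_\ep,\phi\rangle\to0$ in $L^2(0,T)$ for every test function $\phi$. The sequence $\ep^{-1}f_\ep$ is bounded in $L^2(0,T;H^1)$. The same mollification argument shows that it tends to zero in $L^2((0,T)\times B)$.

\head{(iii) The equations.} For solenoidal $\vpsi$ the pressure drops out of \eqref{w2}. The convective term converges by (i). By Lemma \ref{Lreg}, $\sqrt{\vr_\ep}\vG_\ep^s\rightharpoonup\vr\D(\vu)$. The initial term converges by \eqref{ill}. Thus $(\vr,\vu)$ is a weak solution of \eqref{KS}.

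Finally, we integrate \eqref{ent} against a nonnegative function of time and discard the terms containing $n_\ep$. Weak lower semicontinuity gives \eqref{entlim}. Theorem \ref{main} is proved. $\Box$

\section{Construction of weak solutions}\label{s6}

We now fix $\ep$ and prove Theorem \ref{exist}. We discretize $\vw$ on a large torus and add the small friction force $-|\vw|^4\vw/k$. Working with $\vw$ makes the continuity equation parabolic, as in \cite{BGZ,BDZ}. The last limit follows the renormalization method of \cite{LV}.

\subsection{Approximation of the initial data}

Let $k\ge2$, and let $\eta_k$ be standard mollifiers. Take $\chi_0\in C_c^\infty(\{|x|<2\})$ with $0\le\chi_0\le1$ and $\chi_0=1$ on the unit ball. Put
$$
\chi_k(x)=\Big(1-\frac1k\Big)\chi_0\Big(\frac xk\Big),\qquad (\vr_k^0,n_k^0)=(1-\chi_k)(\vrb,1)+\chi_k\,\eta_k*(\vr^0,n^0).
$$
These functions are smooth and converge to $(\vr^0,n^0)$ in $L^1_\loc$. They satisfy $\vr_k^0\ge\vrb/k$ and $a\vr_k^0\le n_k^0\le b\vr_k^0$. By convexity, $\int H(n_k^0)\le\int H(n^0)$.

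By \eqref{data} and the embedding $H^1\subset L^4$, we have $\vr^0-\vrb\in L^2$. The inequality $|\eta_k*\nabla\vr^0|^2\le4(\eta_k*\vr^0)(\eta_k*|\nabla\sqrt{\vr^0}|^2)$ then gives
$$\big\|\nabla\sqrt{\vr_k^0}\big\|_{L^2}\le\big\|\nabla\sqrt{\vr^0}\big\|_{L^2}+Ck^{-1/2}\|\vr^0-\vrb\|_{L^2}.$$
Choose $\vw_k^0\in C_c^\infty(\{|x|<2k\})$ such that $\sqrt{\vr_k^0}\vw_k^0\to\sqrt{\vr^0}\vu^0+2\kappa\nabla\sqrt{\vr^0}$ in $L^2$, and put $\vu_k^0=\vw_k^0-\kappa\nabla\log\vr_k^0$. Then $\vr_k^0\vu_k^0\to\vr^0\vu^0$ in the sense of distributions, and the entropies of these data satisfy
\begin{equation}\label{E0k}
\limsup_{k\to\infty}\cE_k^0\le\cE^0 .
\end{equation}
We regard the data as functions on the torus $\TT_k$ with cell $(-3k,3k)^3$.

\subsection{The Galerkin approximation}

In this subsection and the next, $k$ is fixed and constants may depend on it. We write $Q=(0,T)\times\TT_k$.

\begin{Lemma}\label{Lrho}
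Let $\vr$ be a classical solution of the first equation of \eqref{parab} with datum $\vr_k^0$, and let $\|\vw\|_{L^6(Q)}\le K$. Then
$$\|\vr\|_{L^\infty(Q)}+\|1/\vr\|_{L^\infty(Q)}+\|\nabla\vr\|_{L^6(Q)}\le C(K,T).$$
\end{Lemma}

\pf For $t\le1$ the gradient of the heat kernel has norm at most $Ct^{-3/4}$ in $L^{6/5}(\TT_k)$. Let $q$ solve the same linear equation as $\vr$ on $[t_0,t_0+t_*]$, with $q(t_0)=1$. Duhamel's formula and H\"older's inequality give
$$\|q-1\|_{L^\infty}\le Ct_*^{1/12}K\|q\|_{L^\infty}.$$
So $|q-1|\le1/3$ if $t_*=t_*(K)$ is small. By the comparison principle, $\frac23\inf\vr(t_0)\le\vr\le\frac43\sup\vr(t_0)$ on this interval. Iteration gives the pointwise bounds. Now $\vr\vw$ is bounded in $L^6(Q)$, and the bound on $\nabla\vr$ is the maximal $L^6$ regularity of the heat equation. $\Box$

\medskip
Let ${\cal X}_N$ be the space of vector trigonometric polynomials of degree at most $N$. We seek $\vw\in C^1([0,T];{\cal X}_N)$ and classical solutions $\vr,n$ of \eqref{parab} with data $\vr_k^0,n_k^0$, such that
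\begin{equation}\label{gal}
\int_{\TT_k}\Big(\vF+\frac1k|\vw|^4\vw\Big)\cdot\vpsi=0\quad\mbox{for all }\vpsi\in{\cal X}_N .
\end{equation}
Here $\vF$ is given by \eqref{Fw}, $\vu=\vw-\kappa\nabla\log\vr$, and $\vw(0)$ is the projection of $\vw_k^0$ onto ${\cal X}_N$.

\begin{Lemma}\label{Lgal}
This problem has a global solution. It satisfies $a\vr\le n\le b\vr$ and
\begin{multline}\label{entN}
\cE(t)+\int_0^t\!\!\int_{\TT_k}\Big((2\nu-\kappa)\vr|\D(\vu)|^2+\kappa\vr|\A(\vu)|^2+\frac{4\kappa}{\gamma\ep^2}|\nabla n^{\gamma/2}|^2\Big)\\
+\frac1k\int_0^t\!\!\int_{\TT_k}|\vw|^6\le\cE(0).
\end{multline}
\end{Lemma}

\pf Let ${\cal K}$ be the set of $\vw\in C([0,t_*];{\cal X}_N)$ which have the prescribed initial value and satisfy $|\vw(t)-\vw(s)|\le|t-s|^{1/2}$, where $t_*\le1$. This set is convex and compact. For $\vw\in{\cal K}$ the linear equation for $\vr$ has a unique positive solution, smooth in $x$, with bounds uniform on ${\cal K}$.

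Extend $\Lambda$ to a smooth function on $\R$ which is at least $1/2$ and equals $1$ outside a bounded interval. In terms of $\Theta=n/\vr$, the second equation of \eqref{parab} is
$$\vr(\pt\Theta+\vu\cdot\nabla\Theta)=\kappa\Div\Big(\vr\Lambda(\Theta)\nabla\Theta+\Theta\big(\Lambda(\Theta)-1\big)\nabla\vr\Big).$$
This is a scalar, uniformly parabolic equation in divergence form, with linear growth in $\nabla\Theta$. By \cite[Chapter V]{LSU} it has a unique classical solution on the whole time interval, with H\"older bounds uniform on ${\cal K}$. By \eqref{h2} the constants $a$ and $b$ are solutions, so $a\le\Theta\le b$.

Define $\tilde\vw$, with the same initial value, by replacing $\pt\vw$ with $\pt\tilde\vw$ in \eqref{gal}. The mass matrix is uniformly invertible. After integration by parts, the other terms are controlled by the bounds on $\vw$ and $\vr$, because $n\le b\vr$. Hence $|\pt\tilde\vw|\le C$, and $\tilde\vw\in{\cal K}$ if $t_*\le C^{-2}$. The map $\vw\mapsto\tilde\vw$ is continuous, by the H\"older bounds and uniqueness. Schauder's theorem gives a local solution.

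Lemma \ref{Lent} and \eqref{gal} with $\vpsi=\vw$ give \eqref{entN}. By Lemma \ref{Lrho}, $\vr$ stays bounded above and below on finite time intervals. Then \eqref{entN} bounds $\vw$ in ${\cal X}_N$, and linear theory bounds the derivatives of $\vr$. The time $t_*$ depends only on these quantities, so the solution extends globally. $\Box$

\subsection{Limit in the Galerkin approximation}

As $N\to\infty$, the initial entropy tends to $\cE_k^0$. By \eqref{entN} and Lemma \ref{Lrho}, the following sequences are bounded:
\begin{equation}\label{class}
\vr_N,\ \frac1{\vr_N}\ \mbox{ in }L^\infty(Q);\qquad \vw_N,\ \nabla\vr_N,\ \vu_N\ \mbox{ in }L^6(Q);\qquad \nabla\vu_N,\ \nabla n_N,\ \pt\vr_N\ \mbox{ in }L^2(Q).
\end{equation}
For the last one we used $\pt\vr_N=-\vr_N\Div\vu_N-\vu_N\cdot\nabla\vr_N$. Also $\pt n_N$ is bounded in $L^2(0,T;H^{-1})$. Along a subsequence, $\vr_N$ and $n_N$ converge a.e.

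The momenta $\vr_N\vu_N$ are bounded in $L^\infty(0,T;L^2)\cap L^2(0,T;H^1)$. By \eqref{gal} and the original form of $\vF$, their pairings with any fixed trigonometric polynomial are equicontinuous in time. Hence they converge in $C([0,T];H^{-1})$ and, by interpolation, in $L^2(Q)$. So $\vu_N$ converges strongly in $L^2(Q)$.

The friction terms $-|\vw_N|^4\vw_N/k$ converge weakly in $L^{6/5}$ to some ${\bf f}_k$. We do not need to identify ${\bf f}_k$. By \eqref{entN},
\begin{equation}\label{fk}
\|{\bf f}_k\|_{L^{6/5}((0,\infty)\times\TT_k)}\le k^{-1/6}(\cE_k^0)^{5/6}.
\end{equation}
We obtain a global solution $(\vr,n,\vu)$ of \eqref{sys} on $\TT_k$, in the class \eqref{class}, with ${\bf f}_k$ on the right of the momentum equation. It satisfies \eqref{ent} with $\vG=\sqrt\vr\nabla\vu$ and with right-hand side $\cE_k^0$.

\begin{Lemma}\label{Lren}
This solution satisfies \eqref{r1}, and it satisfies \eqref{r2} with right-hand side
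$$\varphi'(\vu)\cdot{\bf f}_k-2\nu\,\vG^s:\big(\varphi''(\vu)\vG\big).$$
\end{Lemma}

\pf Relation \eqref{r1} is the chain rule. In the class \eqref{class}, the weak momentum equation extends by density to test functions in $H^1(Q)\cap L^\infty(Q)$ with compact support in time. Testing with $\vpsi/\vr$ gives
$$
\pt\vu-2\nu\Div\D(\vu)=-(\vu\cdot\nabla)\vu+2\nu\D(\vu)\nabla\log\vr+\frac{{\bf f}_k-\ep^{-2}\nabla n^\gamma}{\vr}=:{\bf g},
$$
and ${\bf g}\in L^1(Q)$. We mollify in $x$, multiply by $\varphi'$ of the mollified velocity, and remove the mollification. Since $\nabla\vu\in L^2(Q)$, this yields
$$
\pt\varphi(\vu)-2\nu\Div\big(\D(\vu)\varphi'(\vu)\big)=\varphi'(\vu)\cdot{\bf g}-2\nu\,\D(\vu):\big(\varphi''(\vu)\nabla\vu\big).
$$
Here $\varphi(\vu)$ is bounded, the flux is in $L^2$ and the source is in $L^1$. We may therefore test with $\vr\phi\in H^1(Q)\cap L^\infty(Q)$, where $\phi$ is smooth. Using the continuity equation, we obtain the assertion. $\Box$

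\subsection{Removal of the friction and of the torus}

Denote these solutions by $(\vr_k,n_k,\vu_k)$. By \eqref{ent} and \eqref{E0k}, the bounds \eqref{bounds} hold on the cells of $\TT_k$, uniformly in $k$. On each fixed ball $B$, the sequence $\sqrt{\vr_k}$ is bounded in $L^\infty(0,T;H^1(B))$. Hence $\vr_k$ and $n_k$ are bounded in $L^\infty(0,T;L^3(B))$.

By \eqref{gradm} and the formula for $\nabla n$, the functions $\vr_k$, $n_k$ and $\vr_k\vu_k$ are bounded in $L^2(0,T;W^{1,1}(B))$. By the equations and \eqref{fk}, their time derivatives are bounded in $L^{6/5}(0,T;H^{-3}(B))$. By \cite{Si} and a diagonal argument, a subsequence of each converges in $L^1_\loc$, a.e., and uniformly in time in the sense of distributions. Call the limits $\vr$, $n$ and $\vr\vu$. The last notation is justified: by Fatou's lemma and the bound on $\vr_k|\vu_k|^2$, the limit momentum vanishes a.e.\ on $\{\vr=0\}$.

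On $\{\vr>0\}$ we have $\vu_k\to\vu$ and $\Theta_k\to\Theta$ a.e. On $\{\vr=0\}$ both $\vr_k$ and $n_k$ tend to zero. Let $\omega$ be any bounded continuous function. Since $\gamma<2$, Vitali's theorem shows that
$$
\sqrt{\vr_k}\,\omega(\vu_k,\Theta_k),\qquad n_k^{\gamma/2}\omega(\vu_k,\Theta_k),\qquad n_k^{1-\gamma/2}\omega(\vu_k,\Theta_k)
$$
converge strongly in $L^2_\loc$ to the corresponding expressions in $\vr,n,\vu$.

The sequences $\vG_k$, $\nabla\sqrt{\vr_k}$, $\nabla n_k^{\gamma/2}$ and $\sqrt{\vr_k}\vu_k$ converge weakly in $L^2_\loc$. We call the first limit $\vG$. The next two limits are $\nabla\sqrt\vr$ and $\nabla n^{\gamma/2}$, and the last equals $\sqrt\vr\vu$ on $\{\vr>0\}$.

Each nonlinear term in \eqref{w1}, \eqref{w3}, \eqref{r1} and on the left of \eqref{r2} is a strongly convergent factor from the list above, multiplied by another such factor or by one of these weakly convergent sequences. Whenever the weak factor is $\sqrt{\vr_k}\vu_k$, the limit of the strong factor vanishes on $\{\vr=0\}$. So all these terms converge to the expected limits.

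The right-hand side in Lemma \ref{Lren} converges, along a subsequence, to a measure $R_\varphi$. Indeed, its first term tends to zero by \eqref{fk}, and the $L^1$ norm of the second is at most $c_0\|\varphi''\|_\infty\cE_k^0$. This proves \eqref{r2} with the required bound.

Next we take the components of $\Phi_M$ in \eqref{r2} and let $M\to\infty$. The measures tend to zero, and the other terms converge by dominated convergence. This gives the momentum equation in the sense of distributions. The momentum $\vr\vu$ is continuous in time as a distribution, with initial value $\vr^0\vu^0$. Hence \eqref{w2} holds.

It remains to verify \eqref{ent}. Since $\nabla\sqrt\vr=0$ a.e.\ on $\{\vr=0\}$, the field $\sqrt\vr\vu+2\kappa\nabla\sqrt\vr$ is the weak limit of $\sqrt{\vr_k}\vw_k$ multiplied by $1_{\{\vr>0\}}$. We integrate the entropy inequality against a nonnegative function of time and restrict it to $B$. Weak lower semicontinuity, Fatou's lemma and \eqref{E0k} give \eqref{ent} with the spatial integrals taken over $B$. Letting $B$ exhaust $\R^3$ completes the proof of Theorem \ref{exist}. $\Box$

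\end{document}
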